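\documentclass[12pt]{amsart}
\usepackage{times}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage{enumerate}
\usepackage[title]{appendix}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[A polynomial Kalai--Meshulam theorem]{The chromatic number is polynomially bounded by the Betti numbers of independence complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a graph has chromatic number $O(b^5)$ if the independence complex of each of its induced subgraphs has total Betti number at most $b$.
It is enough to assume that the reduced Euler characteristics of these complexes have absolute value at most $b$.
Kalai and Meshulam conjectured that the chromatic number is bounded by some function of $b$, and Scott and Seymour proved this without an explicit bound.
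Complete graphs show that our bound is best possible apart from the value of the exponent.
For graphs of fixed clique number $\omega$ we obtain the bound $O((1+\log b)^{\omega-1})$, whose exponent is optimal for $\omega=2$ and $\omega=3$.
\end{abstract}

\maketitle

\section{Introduction}

Graphs in this paper are finite and simple, and $\chi(G)$ and $\omega(G)$ denote the chromatic number and the clique number of $G$.
The {\em independence complex} $I(G)$ has the independent sets of $G$ as its faces.
Its {\em total Betti number} $\beta(I(G))$ is the sum of the ranks of its reduced homology groups.
We put
\[
f(G)=\sum_{A\in I(G)}(-1)^{|A|}
\qquad\text{and}\qquad
e(G)=\max\{|f(H)| : H\text{ is an induced subgraph of }G\}.
\]
Up to sign, $f(G)$ is the reduced Euler characteristic of $I(G)$, so $|f(G)|\le\beta(I(G))$ whenever $G$ has a vertex.
The graph with no vertices has $f=1$, and hence $e(G)\geq1$ for every $G$.

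A {\em ternary cycle} is an induced cycle whose length is a multiple of $3$, triangles included, and a graph is {\em ternary} if it has no ternary cycle.
Bonamy, Charbit and Thomass\'e \cite{BCT14} proved that ternary graphs have bounded chromatic number; this is also a special case of the main theorem of \cite{SS19}.
Throughout, $c$ denotes the largest chromatic number of a ternary graph.

Our main result is the following.

\begin{theorem}\label{main}
Every graph $G$ satisfies
\[
\chi(G)\le C\, e(G)^5,\qquad\text{where } C=540(c+1).
\]
In particular, if $G$ has an edge, then $\beta(I(H))\ge(\chi(G)/C)^{1/5}$ for some induced subgraph $H$ of $G$.
\end{theorem}

A polynomial bound is the most one can ask for.
The complex $I(K_n)$ consists of $n$ points, so for $n\ge2$ the complete graph has chromatic number $n$, while $e(K_n)$ and the largest total Betti number over its induced subgraphs both equal $n-1$.
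Thus the exponent $5$ cannot be replaced by a number smaller than $1$.

Theorem~\ref{main} is a quantitative form of a conjecture of Kalai and Meshulam \cite{KM}.
They proposed that a graph of large chromatic number must have an induced subgraph whose independence complex is topologically complicated.
More precisely, they conjectured that $\chi(G)$ is bounded by a function of the largest total Betti number of these complexes, and even by a function of $e(G)$.

The first case of their conjectures concerns ternary graphs.
By a computation of Kozlov \cite[Proposition 5.2]{Koz99},
\begin{equation}\label{Koz}
I(C_{3k})\simeq S^{k-1}\vee S^{k-1}\qquad (k\ge1),
\end{equation}
so a graph with $e(G)=1$ is ternary, and therefore $c$-colorable.
Conversely, Chudnovsky, Scott, Seymour and Spirkl \cite{CSSS20} proved that ternary graphs have $e(G)=1$, and Zhang and Wu \cite{ZW25} proved that their independence complexes have total Betti number at most $1$.
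Kim \cite{Kim22}, confirming a conjecture of Engstr\"om \cite{Eng20}, showed that these complexes are in fact contractible or homotopy spheres.

The general conjecture was settled by Scott and Seymour \cite{SS19}, as an application of their theorem on holes of prescribed residue.
Their proof is long, and to our knowledge no explicit dependence of $\chi(G)$ on $e(G)$, or on the total Betti numbers, has been published.
The relation between these quantities was also studied by Engstr\"om \cite{Eng14}, who later obtained bounds polynomial in the clique number under a different hypothesis, the vanishing of a graded Betti number of the edge ideal \cite{Eng25}.
Our proof uses only \eqref{Koz} and the finiteness of $c$.
So it also shows that the whole conjecture follows quickly from its first case.

When the clique number is bounded, much more is true.
Two disjoint vertex sets are {\em anticomplete} if no edge joins them.
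Let $\nu(G)$ be the maximum number of pairwise anticomplete ternary cycles in $G$.
We will see from \eqref{Koz} that $\nu(G)\le\log_2 e(G)$.

\begin{theorem}\label{thm:clique}
Let $\omega\ge1$ and $\nu\ge0$ be integers.
If $\omega(G)\le\omega$ and $\nu(G)\le\nu$, then
\[
\chi(G)\le(c+1)(3\nu+3)^{\omega-1}.
\]
Consequently, $\chi(G)\le(c+1)(3\log_2e(G)+3)^{\omega-1}$.
\end{theorem}

For $\omega=2$ and $\omega=3$, the exponent $\omega-1$ is optimal in both inequalities; see Appendix~\ref{sec:appendix}.

Kalai and Meshulam were motivated by Helly-type problems (see \cite{BK22}).
In that setting, Theorem~\ref{main} gives a piercing bound that does not depend on the dimension.
It applies, for example, to axis-parallel boxes.

\begin{corollary}\label{cor:pierce}
Let $b\ge1$, and let $\mathcal F$ be a finite family of nonempty compact convex sets in $\mathbb R^d$ such that every pairwise intersecting subfamily has a common point.
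Suppose that the union of each nonempty subfamily has reduced Euler characteristic at most $b$ in absolute value.
Then there are at most $Cb^5$ points that together meet every member of $\mathcal F$.
\end{corollary}

Two questions are left open.
We do not determine $c$, and it is still unknown whether $c=3$ (see \cite{CSSS20}).
Nor do we know whether the exponent $5$ can be lowered to $1$.
An example in Appendix~\ref{sec:appendix} shows that no bound better than $\frac32(e(G)+1)$ is possible.

\medskip

The paper is organized as follows.
Section~\ref{sec:prelim} contains two inequalities for $e(G)$ and a way of finding short ternary cycles.
In Section~\ref{sec:clique} we show that the neighborhood of a shortest ternary cycle is easy to color, and deduce Theorem~\ref{thm:clique}.
Theorem~\ref{main} and Corollary~\ref{cor:pierce} are proved in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

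For a vertex $v$ of $G$, let $N(v)$ be the set of its neighbors.
For $X\subseteq V(G)$, let $N(X)=\bigcup_{x\in X}N(x)$ and $N[X]=X\cup N(X)$.
We identify a vertex set with the subgraph it induces, and so write $\chi(X)$, $f(X)$, $e(X)$ and so on.
We will often use that $\chi(X\cup Y)\le\chi(X)+\chi(Y)$.

\subsection{Euler characteristics}

If $X$ and $Y$ are anticomplete, then the independent sets of $X\cup Y$ are the unions of an independent set of $X$ and one of $Y$.
Hence $f(X\cup Y)=f(X)f(Y)$.
This gives a multiplicative inequality, which is also the way ternary cycles are used in \cite{SS19}.

\begin{lemma}\label{lem:product}
If $H$ is a ternary cycle of $G$, then $e(G-N[H])\le e(G)/2$.
Moreover, $2^{\nu(G)}\le e(G)$.
\end{lemma}

\begin{proof}
By \eqref{Koz} we have $|f(H)|=2$.
So $|f(H\cup S)|=2|f(S)|$ for every $S\subseteq V(G)\setminus N[H]$, which gives the first statement.
For the second, a union of $k$ pairwise anticomplete ternary cycles has $|f|=2^k$.
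\end{proof}

The next inequality is additive.
Let $T$ be a clique of $G$.
For $v\in T$, let $P_T(v)$ be the set of vertices outside $T$ that are adjacent to every vertex of $T\setminus\{v\}$ but not to $v$.
These sets are pairwise disjoint, and we assume nothing about the edges between them.

\begin{lemma}\label{lem:sum}
For every clique $T$ of $G$,
\[
\sum_{v\in T}e(P_T(v))\le 2e(G).
\]
\end{lemma}

\begin{proof}
For each $v\in T$, choose a possibly empty set $S_v\subseteq P_T(v)$ with $|f(S_v)|=e(P_T(v))$, and let $S=\bigcup_{v\in T}S_v$.
The vertices of $S$ that are not adjacent to $v$ are exactly those of $S_v$.

Let $U\subseteq T$.
An independent subset of $S\cup U$ either lies in $S$, or consists of one vertex $v\in U$ and an independent subset of $S_v$.
Therefore
\[
f(S\cup U)=f(S)-\sum_{v\in U}f(S_v).
\]
Take $U^+=\{v\in T:f(S_v)>0\}$ and $U^-=T\setminus U^+$.
Then
\[
\sum_{v\in T}|f(S_v)|=f(S\cup U^-)-f(S\cup U^+)\le 2e(G).\qedhere
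\]
\end{proof}

\subsection{Finding ternary cycles}

The following observation is well known; see \cite[Section 2]{CSSS20}.

\begin{lemma}\label{lem:directed}
Let $X_0,X_1,X_2$ be pairwise disjoint nonempty independent sets of $G$, indexed modulo $3$.
If every vertex of $X_i$ has a neighbor in $X_{i+1}$ for each $i$, then $X_0\cup X_1\cup X_2$ contains a ternary cycle.
\end{lemma}

\begin{proof}
For each $i$, direct the edges between $X_i$ and $X_{i+1}$ towards $X_{i+1}$.
This gives a direction to every edge inside $X_0\cup X_1\cup X_2$, and every vertex has an outgoing edge.
Take a shortest directed cycle.
Its length is a multiple of $3$, and it is induced, since a chord in either direction would create a shorter directed cycle.
\end{proof}

An {\em induced matching} is a set of pairwise anticomplete edges.

\begin{lemma}\label{lem:matching}
Let $X$ be a nonempty independent set of $G$.
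If $N(X)$ contains an induced matching with at least $|X|$ edges, then $G$ has a ternary cycle of length at most $3|X|$.
\end{lemma}

\begin{proof}
Let $M$ be the induced matching.
For each end $u$ of an edge of $M$, choose a neighbor $p(u)\in X$.
Form a multigraph on $X$ that has one edge joining $p(u)$ and $p(w)$ for each $uw\in M$, allowing loops and parallel edges.
It has at least as many edges as vertices, so it contains a cycle, possibly of length $1$ or $2$.

Thus, for some $r$ with $1\le r\le|X|$, there are distinct vertices $x_1,\dots,x_r\in X$ and distinct edges $u_1w_1,\dots,u_rw_r\in M$ such that $x_i$ is adjacent to $u_i$ and $w_i$ is adjacent to $x_{i+1}$, where $x_{r+1}=x_1$.
Consider the sets
\[
\{x_1,\dots,x_r\},\qquad\{u_1,\dots,u_r\},\qquad\{w_1,\dots,w_r\}.
\]
Since $X$ is independent, it is disjoint from $N(X)$.
As $M$ is also an induced matching, the three sets are pairwise disjoint and independent.
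By Lemma~\ref{lem:directed}, their union contains a ternary cycle, and this union has $3r$ vertices.
\end{proof}

\section{Proof of Theorem~\ref{thm:clique}}\label{sec:clique}

We delete a shortest ternary cycle together with its neighbors and apply induction.
A related strategy was used for other families of holes in \cite{CSSS23}.
The point here is that the deletion costs a bounded number of colors, however long the cycle is.

\begin{lemma}\label{lem:shortest}
Let $H$ be a shortest ternary cycle of $G$.
If $H$ is not a triangle, then $\chi(N[H])\le3(c+1)$.
\end{lemma}

\begin{proof}
Let $H$ have length $3k$, where $k\ge2$.
Note that $G$ has no triangle.

We claim that if $X$ is an independent set with $1\le|X|<k$, then $N(X)$ is ternary.
Suppose that $N(X)$ contains a ternary cycle, of length $3m$ say.
By the choice of $H$, we have $m\ge k$.
Every third edge of this cycle gives an induced matching in $N(X)$ with $m>|X|$ edges.
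By Lemma~\ref{lem:matching}, $G$ has a ternary cycle of length at most $3|X|<3k$, a contradiction.
This proves the claim.

Now let $Y$ be an independent set of size $k$, and take $y\in Y$.
By the claim, $N(Y\setminus\{y\})$ is ternary, and so it is $c$-colorable.
The set $N(y)$ is independent, because $G$ has no triangle.
Hence $\chi(N(Y))\le c+1$.

Finally, partition $V(H)$ into three independent sets $Y_0,Y_1,Y_2$ of size $k$, according to the position on $H$ modulo $3$.
Each vertex of $H$ has a neighbor on $H$, so $N[H]=N(Y_0)\cup N(Y_1)\cup N(Y_2)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
We prove the first inequality by induction on $\omega+\nu$.
If $G$ is ternary, then $\chi(G)\le c$ and we are done.
So let $H$ be a shortest ternary cycle of $G$; in particular $\nu\ge1$ and $\omega\ge2$.
We claim that
\begin{equation}\label{eq:nbhd}
\chi(N[H])\le3(c+1)(3\nu+3)^{\omega-2}.
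\end{equation}
If $H$ is not a triangle, this follows from Lemma~\ref{lem:shortest}.
If $H$ is a triangle, then $N[H]$ is the union of the three sets $N(v)$ with $v\in V(H)$.
Each of them has clique number at most $\omega-1$, so \eqref{eq:nbhd} follows from the induction hypothesis.

Every ternary cycle of $G-N[H]$ is anticomplete to $H$, and hence $\nu(G-N[H])\le\nu-1$.
By the induction hypothesis and \eqref{eq:nbhd},
\[
\chi(G)\le(c+1)(3\nu)^{\omega-1}+3(c+1)(3\nu+3)^{\omega-2}\le(c+1)(3\nu+3)^{\omega-1}.
\]
The second inequality of the theorem follows from the first and Lemma~\ref{lem:product}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

Like Wagon \cite{Wag80}, we split the vertex set according to adjacency to a maximum clique.
We cannot afford to treat every triangle of this clique separately, since that would cost a power of $\omega(G)$ each time Lemma~\ref{lem:product} gains a factor of $2$.
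Instead, we use Lemma~\ref{lem:sum} to show that eight triangles are enough.

Suppose that the inequality in Theorem~\ref{main} fails, and let $G$ be a counterexample with as few vertices as possible.
Write $V=V(G)$ and $b=e(G)$.
Then $\chi(G)>Cb^5$, while
\begin{equation}\label{eq:minimal}
\chi(X)\le C\,e(X)^5\qquad\text{for every }X\subsetneq V.
\end{equation}

For a clique $T$, let $Z(T)$ be the set of vertices that are adjacent to every vertex of $T$.
Thus $Z(T)\cap T=\emptyset$ and $Z(\emptyset)=V$, and $Z(T)$ shrinks as $T$ grows.
The following lemma says that, as far as $\chi(Z(T))$ is concerned, any clique can be replaced by at most two of its vertices at a small cost.

\begin{lemma}\label{lem:two}
Every clique $Q$ of $G$, possibly empty, has a subset $T$ with $|T|\le2$ such that
\[
\chi(Z(T))\le\chi(Z(Q))+\tfrac15\,Cb^5.
\]
\end{lemma}

\begin{proof}
For $j\ge0$, define
\[
g(j)=\min\{\chi(Z(T)):T\subseteq Q,\ |T|\le j\}.
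\]
The function $g$ is non-increasing, and $g(j)=\chi(Z(Q))$ for all $j\ge|Q|$.
We claim that
\begin{equation}\label{eq:drop}
g(j-1)-g(j)\le C\left(\frac{2b}{j}\right)^5\qquad\text{for every }j\ge1.
\end{equation}

We may assume that $g(j)<g(j-1)$.
Choose $T\subseteq Q$ with $|T|\le j$ and $\chi(Z(T))=g(j)$.
Since $g(j)<g(j-1)$, we have $|T|=j$.
By Lemma~\ref{lem:sum}, there is a vertex $v\in T$ with $e(P_T(v))\le2b/j$.
From the definitions,
\[
Z(T\setminus\{v\})=Z(T)\cup P_T(v)\cup\{v\}.
\]
The vertex $v$ has no neighbor in $P_T(v)$, so $\chi(P_T(v)\cup\{v\})=\max\{1,\chi(P_T(v))\}$.
By \eqref{eq:minimal}, and because $e(P_T(v))\ge1$, this is at most $C\,e(P_T(v))^5$.
Therefore
\[
g(j-1)\le\chi(Z(T\setminus\{v\}))\le\chi(Z(T))+C\,e(P_T(v))^5\le g(j)+C\left(\frac{2b}{j}\right)^5,
\]
which proves \eqref{eq:drop}.

Summing \eqref{eq:drop} over all $j\ge3$, we obtain
\[
g(2)-\chi(Z(Q))\le Cb^5\sum_{j\ge3}\left(\frac2j\right)^5.
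\]
The last sum is at most
\[
\left(\frac23\right)^5+\left(\frac24\right)^5+\left(\frac25\right)^5+\int_5^\infty\left(\frac2x\right)^5dx<0.132+0.032+0.011+0.013<\frac15.
\]
So any set $T$ attaining $g(2)$ has the required property.
\end{proof}

We can now finish the proof of Theorem~\ref{main}.
Let $Q_1$ be a maximum clique of $G$.
For $i=1,2,3$ in turn, let $T_i\subseteq Q_i$ be the set given by Lemma~\ref{lem:two} for the clique $Q_i$, and put $Q_{i+1}=Q_i\setminus T_i$.
Then $T_1,T_2,T_3$ are pairwise disjoint subsets of $Q_1$, each of size at most $2$.
We cover $V$ by the four sets
\[
Z(T_1),\qquad Z(T_2),\qquad Z(T_3),\qquad R=V\setminus\bigl(Z(T_1)\cup Z(T_2)\cup Z(T_3)\bigr),
\]
and show that each has chromatic number at most $\frac14Cb^5$.

\smallskip

First consider $Z(T_i)$ for $i\in\{1,2,3\}$.
Adding $Q_i$ to a clique in $Z(Q_i)$ gives a clique of $G$.
Since $Q_1$ is a maximum clique, it follows that
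\[
\omega(Z(Q_i))\le|Q_1|-|Q_i|\le4.
\]
By Lemma~\ref{lem:product}, we also have $\nu(G)+1\le2^{\nu(G)}\le b$.
Hence Theorem~\ref{thm:clique} gives
\[
\chi(Z(Q_i))\le(c+1)(3b)^3=\tfrac1{20}\,Cb^3\le\tfrac1{20}\,Cb^5.
\]
By the choice of $T_i$,
\[
\chi(Z(T_i))\le\tfrac1{20}\,Cb^5+\tfrac15\,Cb^5=\tfrac14\,Cb^5.
\]

\smallskip

Next consider $R$.
A vertex of $T_1\cup T_2\cup T_3$ lies in $Z(T_i)$ for each set $T_i$ that does not contain it, so it is not in $R$.
Therefore, for every $x\in R$ and every $i$, there is a vertex $t_i\in T_i$ that is distinct from $x$ and not adjacent to $x$.
The vertices $t_1,t_2,t_3$ form a triangle $\Delta$, and $x\notin N[\Delta]$.
There are at most $8$ triangles with one vertex in each $T_i$.
For each such triangle $\Delta$, Lemma~\ref{lem:product} and \eqref{eq:minimal} give $\chi(G-N[\Delta])\le C(b/2)^5$.
Thus
\[
\chi(R)\le8\,C\left(\frac b2\right)^5=\tfrac14\,Cb^5.
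\]

\smallskip

Adding the four bounds yields $\chi(G)\le Cb^5$, contrary to the choice of $G$.
This proves the inequality in Theorem~\ref{main}.

For the last sentence of the theorem, suppose that $G$ has an edge.
Since $|f(K_2)|=1$, the maximum defining $e(G)$ is attained by an induced subgraph $H$ with at least one vertex.
Then $\beta(I(H))\ge|f(H)|=e(G)\ge(\chi(G)/C)^{1/5}$.
\qed

\begin{proof}[Proof of Corollary~\ref{cor:pierce}]
Let $G$ be the graph on $\mathcal F$ in which two sets are adjacent if they are disjoint.
By the hypothesis, a nonempty subfamily is independent in $G$ exactly when it has a common point.
So the independence complex of an induced subgraph of $G$ is the nerve of the corresponding subfamily.
By the nerve theorem, it is homotopy equivalent to the union of that subfamily, and hence $e(G)\le b$.
Theorem~\ref{main} partitions $\mathcal F$ into at most $Cb^5$ independent sets, and we choose a common point for each of them.
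\end{proof}

\begin{appendix}
\section{Lower bounds}\label{sec:appendix}

\subsection*{Theorem~\ref{main}}
Let $G$ be obtained from $k$ disjoint $5$-cycles by adding all edges between different cycles.
Then $\chi(G)=3k$.
If an induced subgraph $H$ meets the cycles in $H_1,\dots,H_k$, then each nonempty independent set of $H$ lies in a single $H_i$.
Hence
\[
f(H)=1+\sum_{i=1}^k\bigl(f(H_i)-1\bigr).
\]
Every induced subgraph of a $5$-cycle has $f\in\{-1,0,1\}$, and an edge has $f=-1$.
So $e(G)=2k-1$ and $\chi(G)=\frac32(e(G)+1)$.

\subsection*{Theorem~\ref{thm:clique}}
Fix $\omega\in\{2,3\}$, and let $t$ be large.
Let $G$ be a graph with clique number at most $\omega$ and no independent set of size $t$, with as many vertices as possible, say $n$.
The Erd\H{o}s--Szekeres bound on Ramsey numbers gives $n\le t^\omega$.
In the other direction, $n=\Omega(t^2/\log t)$ for $\omega=2$ by a theorem of J.~H.~Kim \cite{Kim95}, and $n=\Omega(t^3/\log^4t)$ for $\omega=3$ by a theorem of Mattheus and Verstraete \cite{MV24}.
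In both cases,
\[
\chi(G)\ge n/t=t^{\omega-1-o(1)}.
\]
On the other hand, $e(G)$ is at most the number of independent sets of $G$, which is at most $n^t$.
Therefore
\[
\nu(G)\le\log_2e(G)\le\omega t\log_2t=t^{1+o(1)}.
\]
Thus the exponent $\omega-1$ cannot be lowered in either inequality of Theorem~\ref{thm:clique}.
\end{appendix}

\end{document}
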